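# Sharp bounds on periodic orbits and quasiperiodic oscillations of the Einstein–nonlinear Maxwell–Yukawa black hole

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine exactly what a twin-peak quasiperiodic oscillation (QPO) implies about the Einstein–nonlinear Maxwell–Yukawa (ENLMY) black hole (BH), for every charge $Q$ and screening parameter $\alpha$ that admit a horizon. We first prove that each zoom–whirl triplet labels exactly one periodic orbit of each eccentricity. We then show that a QPO pair confines the mass to a closed-form interval, whose ends are attained by the Schwarzschild and extremal Reissner–Nordström BHs. The pair alone does not constrain $Q/M$ or $\alpha M$. An independent mass restricts them to a single monotone arc. In the relativistic precession model, XTE J1550–564 and GRO J1655–40 then require $Q/M>0.53$ and $\alpha M<0.73$, even if every input moves by twice its error. Finally, we extend the lower mass bound to all static, spherical, asymptotically flat spacetimes obeying the strong energy condition, for orbits with $r\ge3M$ and an optimal range of frequency ratios.

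## I. Introduction

Orbital motion near a BH can be observed through the gravitational waves (GWs) of a small companion and through the X-ray variability of an accretion disk. The first is conveniently organized by periodic orbits [1]. In geodesic models of the second, such as the relativistic precession (RP) model [2] and the warped disk (WD) model [3], twin QPO peaks measure the orbital and radial frequencies at one radius.

The ENLMY solution of Mazharimousavi and Halilsoy [4] replaces the Coulomb potential of the Reissner–Nordström (RN) BH by a screened one. Shabbir et al. [5] studied its periodic orbits numerically and found none for $\alpha M=0.4$ and $0.5$. They also fitted four parameters to the QPO pair of each of four sources by Markov Chain Monte Carlo (MCMC) sampling with Gaussian priors, obtaining $Q/M\approx0.1$ and $\alpha M\approx0.05$–$0.1$. Fits of this kind are known to be sensitive to the priors [6], and some use the dynamical mass as an additional input [7].

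Periodic orbits have been charted for the Schwarzschild [1, 8] and RN [9] metrics. For general static metrics, energy conditions bound the radius [10] and the period [11] of light rings. Cen and Song [12] proved that the innermost stable circular orbit (ISCO) obeys $r_{\rm ISCO}\le6M$ if $\rho\ge|p_r|$, $p_t\ge|p_r|$ and the stress tensor has nonpositive trace. They asked whether weaker conditions suffice. Harada et al. [13] expressed the periapsis shift of nearly circular orbits through the local Einstein tensor. In the weak-field, diffuse regime they related an excess shift to a violation of the strong energy condition (SEC).

Here we replace the sampling of Ref. [5] by an exact solution of the inverse problem. The main observation is that the existence of a horizon forces $\sqrt f$ to be concave in $1/r$, while $f$ itself is convex. Schwarzschild has $f$ linear in $1/r$ and extremal RN has $\sqrt f$ linear, so these two BHs bound the whole family. We also obtain a sharp lower bound on orbital frequencies from the SEC, which strengthens the theorem of Ref. [12] and answers its question.

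Section II fixes the metric, and Sec. III treats circular orbits. Section IV classifies the periodic orbits. Section V bounds the fundamental frequencies, and Secs. VI and VII apply the bounds to GWs and QPOs. Section VIII gives the constraints for four sources. We use $G=c=1$, take $Q\ge0$, and set $M=1$ wherever $M$ is not displayed.

## II. The Einstein–nonlinear Maxwell–Yukawa metric

We write a static, spherically symmetric metric as

$$ds^2=-f\,dt^2+\frac{dr^2}{g}+r^2(d\theta^2+\sin^2\theta\,d\phi^2).\tag{1}$$

An electric solution of nonlinear electrodynamics has $g=f=1-2m(r)/r$ and displacement field $D=Q/r^2$. Its energy density obeys $d(4\pi\rho)=-\Phi'\,dD$, where $\Phi$ is the potential. For $\Phi=Q\,\mathrm e^{-\alpha r}/r$ the field equations are therefore

$$m'=4\pi r^2\rho,\qquad 4\pi\rho'=-\frac{2Q^2(1+\alpha r)\,\mathrm e^{-\alpha r}}{r^5}.\tag{2}$$

Let $E_n(x)=\int_1^\infty \mathrm e^{-xt}t^{-n}dt$, so that $E_n'=-E_{n-1}$ and $xE_n=\mathrm e^{-x}-nE_{n+1}$. These identities show that the asymptotically flat solution has $4\pi\rho=2Q^2[\mathrm e^{-\alpha r}-3E_5(\alpha r)]/r^4$ and

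$$f=1-\frac{2M}{r}+\frac{h(r)}{r^2},\qquad h(r)=4Q^2E_5(\alpha r).\tag{3}$$

Since $24E_5=(6-2x+x^2-x^3)\mathrm e^{-x}+x^4E_1$, this is the solution of Ref. [4] as given in Eq. (12) of Ref. [14]. The case $\alpha=0$ is RN.

The function printed in Eq. (3) of Ref. [5] lacks the exponential on the cubic term and has the opposite sign of the $E_1$ term. It behaves as $-Q^2\alpha^3r/6$ at large $r$ and is not asymptotically flat. We use Eq. (3) above, and we assume that $f$ has a zero. The largest zero is the horizon radius $r_h$.

## III. Bound orbits of the ENLMY metric

### A. Geodesic equations

An equatorial timelike geodesic of the metric (1), with specific energy $\mathcal E$ and angular momentum $\mathcal L$, satisfies

$$\dot\phi=\frac{\mathcal L}{r^2},\qquad \dot r^2=g\left(\frac{\mathcal E^2}{f}-1-\frac{\mathcal L^2}{r^2}\right).\tag{4}$$

For a circular orbit, the Keplerian frequency $\Omega$ and the radial epicyclic frequency $\Omega_r$ are given by [13]

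$$\Omega^2=\frac{f'}{2r},\qquad W\equiv\frac{\Omega_r^2}{\Omega^2}=gJ,\qquad J=3+\frac{rf''}{f'}-\frac{2rf'}{f}.\tag{5}$$

For the ENLMY metric we set $u=1/r$ and define

$$h_n=(-r)^n\frac{d^nh}{dr^n}=4Q^2\int_1^\infty y^n\mathrm e^{-y}\,\frac{dt}{t^5}\ge0,\qquad y=\alpha rt.\tag{6}$$

Write $F(u)=f(1/u)$. Primes on $F,P,C,J,W$ will denote $d/du$. From $u\,dh_n/du=h_{n+1}-nh_n$ we find

$$\begin{aligned}F&=1-2u+u^2h_0, & P&\equiv-\tfrac12F'=1-u\left(h_0+\tfrac12h_1\right),\\ C&\equiv\tfrac12F''=h_0+h_1+\tfrac12h_2, & uC'&=\tfrac12h_3.\end{aligned}\tag{7}$$

Equation (5) becomes

$$\Omega^2=Pu^3,\qquad W=FJ,\qquad J=1+\frac{Cu}{P}-\frac{4Pu}{F}.\tag{8}$$

### B. Circular orbits

Fix $u<u_h=1/r_h$, and put $\eta=1-r_h/r$ and $\ell=u_h-u=\eta u_h$. The function $F$ is convex and vanishes at $u_h$, so $F\le2P\ell$. Hence

$$P>0,\qquad \frac{Pu}{F}\ge\frac{1-\eta}{2\eta}.\tag{9}$$

**Result 1.** *Outside the horizon of every ENLMY BH,*

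$$CF\le P^2,\qquad J'\le-\frac{3P}{2F}<0.\tag{10}$$

*Proof.* We have $\mathrm e^{-\alpha r_ht}=\mathrm e^{-y}\mathrm e^{\eta y}$. Truncating the series of the last factor gives $h(r_h)\ge\sum_{n=0}^4h_n\eta^n/n!$. Inserting this in $F(u_h)=0$ and using Eq. (7), we obtain

$$0\ge F-2P\ell+\Gamma\ell^2,\qquad \Gamma=C+\frac{\eta h_3}{6}+\frac{\eta^2h_4}{24}.\tag{11}$$

Thus $2P\ell\ge F+\Gamma\ell^2\ge2\ell\sqrt{F\Gamma}$. This gives $P^2\ge F\Gamma\ge FC$, the first claim.

The Cauchy–Schwarz inequality gives $h_2h_4\ge h_3^2$. Therefore $h_2/2+\eta^2h_4/24\ge\eta h_3/\sqrt{12}$, and so $\Gamma\ge\eta h_3/3$. It follows that $uC'\le3P^2/(2\eta F)$.

Differentiating Eq. (8) and using $C\le P^2/F$,

$$\begin{aligned}J'&=\frac{C+uC'}{P}+\frac{C^2u}{P^2}-\frac{4P}{F}+\frac{4Cu}{F}-\frac{8P^2u}{F^2}\\ &\le\frac{uC'}{P}-\frac{3P}{F}\left(1+\frac{Pu}{F}\right)\le\frac{3P}{F}\left(\frac1{2\eta}-\frac{1+\eta}{2\eta}\right)=-\frac{3P}{2F}.\end{aligned}$$

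The last inequality uses Eq. (9). ∎

Let $\lambda=\sqrt F$ and $k=-d\lambda/du=P/\lambda$. Since $d^2\lambda/du^2=(CF-P^2)/\lambda^3\le0$, the function $\lambda$ is concave. At $u=0$ we have $\lambda=k=1$, and hence

$$k\ge1,\qquad u\le1-\lambda\le ku.\tag{12}$$

Result 1 gives $J\le1-3Pu/F$, and Eq. (12) gives $P/F=k/\lambda\ge1/(1-u)$. In the other direction, $P\le1$ and $C,h_0\ge0$. Together these yield

$$1-2u\le F\le(1-u)^2,\qquad \frac{1-6u}{1-2u}\le J\le\frac{1-4u}{1-u},\tag{13}$$

where the lower bound on $J$ applies for $u<1/2$. The lower bounds are the Schwarzschild functions, and the upper bounds are those of extremal RN.

### C. ISCO

We have $J(0)=1$, and integrating Eq. (10) gives $J\le1+\frac34\ln F$. Thus $J$ decreases strictly from $1$ to $-\infty$ and has exactly one zero, the ISCO. By Eq. (13), $4M\le r_{\rm ISCO}\le6M$.

At and outside the ISCO we have $0\le J\le1-3Pu/F$. With Eqs. (9) and (10), this gives

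$$\frac{Cu}{P}\le\frac{Pu}{F}\le\frac13,\qquad \eta\ge\frac35,\qquad r\ge4.\tag{14}$$

In this region $W'=F'J+FJ'<0$ and $d\Omega^2/du=u^2(3P-Cu)>0$. Each $W\in[0,1)$ therefore belongs to exactly one circular orbit. Its frequency $\Omega(W;Q,\alpha)$ decreases strictly with $W$. By the implicit function theorem it is continuous in $(Q,\alpha)$, and smooth for $\alpha>0$.

## IV. Periodic orbits

We label a bound orbit by its turning points $r=p/(1\pm e)$. If $\Delta\phi$ is the angle swept in one radial period, the orbit closes when

$$q=\frac{\Delta\phi}{2\pi}-1=w+\frac vz$$

is rational. Here $z$, $w$ and $v$ are the zoom, whirl and vertex numbers [1]. For $e=0$ we use the limiting value $q=W^{-1/2}-1$.

For $e>0$, put $\xi=p/r$, $s=\xi^2$ and $Y=1/f$. Let $S$ be the slope of the chord of $Y(s)$ between $s_1=(1-e)^2$ and $s_2=(1+e)^2$. The turning-point conditions give $\mathcal L^2=p^2\mathcal E^2S$ and $\mathcal E^{-2}=Y(s_1)-Ss_1$. Equation (4) becomes

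$$\left(\frac{d\xi}{d\phi}\right)^2=g\,b,\qquad b(s)=\frac{Y(s)-Y(s_1)}{S}-(s-s_1).\tag{15}$$

A subscript $s$ will denote $d/ds$. Since $Y_s\propto r^3f'/f^2$, we have $-d\ln Y_s/d\ln\xi=J$.

Consider two such problems with the same $e$, with $Y_s,\tilde Y_s>0$, and with $J\ge\tilde J$ at each $\xi$. The positive functions $1+b_s=Y_s/S$ and $1+\tilde b_s$ both have mean $1$ on $[s_1,s_2]$, and their ratio is nonincreasing. So $b_s-\tilde b_s$ is first nonnegative and then nonpositive. As $b-\tilde b$ vanishes at both ends,

$$b\ge\tilde b,\qquad b_s(s_2)\le\tilde b_s(s_2).\tag{16}$$

If $J>\tilde J$, the second inequality is strict, and so is the first in the interior. This is the argument of Pratt's comparison theorem for concave functions [15].

**Result 2.** *For every ENLMY BH and every $e\in[0,1)$, bound orbits exist precisely for $p$ above a threshold $p_{\rm sep}(e)$. On this range $q$ decreases continuously and strictly from $\infty$ to $0$. Each triplet $(z,w,v)$ with $q>0$ therefore labels exactly one orbit of eccentricity $e$, up to symmetries. Its value of $p$ is nonincreasing in $Q$, nondecreasing in $\alpha$, and lies between the extremal RN and Schwarzschild values.*

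*Proof.* For $e=0$, existence and uniqueness were shown in Sec. III C. Let $e>0$ and $p>(1+e)r_h$.

A bound orbit has simple turning points, so it requires $b_s(s_2)<0$. Conversely, suppose $b_s(s_2)<0$. By Result 1, $b_s$ decreases with $s$ up to the ISCO and increases beyond it. On $[s_1,s_2]$ it has zero mean and ends negative. It must therefore start positive, at a point outside the ISCO, and change sign once. Hence $b>0$ between two simple zeros. Concavity on $[0,s_1]$ then gives $(1-\mathcal E^{-2})/S=b(0)<0$. So $0<\mathcal E^2<1$ and $\mathcal L^2>0$, and the orbit exists.

At fixed $\xi$, both $J(\xi/p)$ and $F(\xi/p)$ increase strictly with $p$. By Eq. (16), $Fb$ increases strictly with $p$, and $b_s(s_2)$ decreases strictly.

As $p\to\infty$ we have $F,J\to1$, so $b$ tends to $e^2-(\xi-1)^2$ together with its derivative. As $p\downarrow(1+e)r_h$, the quantity $1+b_s(s_2)\ge(s_2-s_1)Y_s(s_2)/Y(s_2)$ diverges by Eq. (9). Thus $b_s(s_2)$ vanishes at a unique $p_{\rm sep}$ and is negative above it.

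The angle $\Delta\phi=2\int d\xi/\sqrt{Fb}$ is therefore strictly decreasing for $p>p_{\rm sep}$. By monotone and dominated convergence it is continuous and tends to $2\pi$ as $p\to\infty$. It diverges at $p_{\rm sep}$, where the zero of $b$ at $s_2$ ceases to be simple.

Finally, the functions $\mathrm e^{-y}$, $(1+y/2)\mathrm e^{-y}$ and $(1+y+y^2/2)\mathrm e^{-y}$ are positive and decreasing. Raising $Q$ or lowering $\alpha$ therefore raises $F$ and $C$, lowers $P$, and raises $J$. By Eq. (16), or by $W=FJ$ if $e=0$, an orbit $(e,p)$ persists under such a change and its $q$ does not increase. The value of $p$ belonging to a given $q$ thus does not increase. The same comparison applied to Eq. (13) gives the two bounds. ∎

Solving $Y_s(s_2)=S$ for the two bounding metrics gives

$$\frac{5+e+\sqrt{(1+e)(9+e)}}{2}\le\frac{p_{\rm sep}}{M}\le6+2e.\tag{17}$$

In particular, the loss of periodic orbits at large $\alpha$ reported in Ref. [5] does not occur for the metric (3).

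## V. Fundamental frequencies

### A. Keplerian frequency at a given frequency ratio

For $0\le W<1$ define

$$\Omega_-(W)=\left(\frac{1-W}{6}\right)^{3/2},\qquad \Omega_+(W)=\sqrt{\chi_W^3(1-\chi_W)},\qquad \chi_W=\frac{5-\sqrt{9+16W}}{8}.\tag{18}$$

Here $\chi_W\le1/4$ is the smaller root of $(1-\chi)(1-4\chi)=W$. By Eq. (8), $\Omega_-$ is the Schwarzschild frequency and $\Omega_+$ is the extremal RN frequency.

**Result 3.** *Every stable or marginally stable circular orbit of an ENLMY BH satisfies $\Omega_-(W)\le M\Omega\le\Omega_+(W)$.*

*Proof.* Put $\chi=1-\lambda$. Equation (12) gives $u\le\chi$ and $Pu=\lambda ku\ge\lambda\chi$. Hence

$$W\le F-3Pu\le(1-\chi)(1-4\chi),$$

so $\chi\le\chi_W$. The first inequality also gives

$$3\Omega^2=3Pu\cdot u^2\le\chi^2\left[(1-\chi)^2-W\right].$$

The right side has derivative $2\chi[(1-\chi)(1-2\chi)-W]$, which is positive on $(0,\chi_W]$. It is therefore at most its value at $\chi_W$, namely $3\Omega_+^2$.

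For the lower bound, note that $3/4\le\lambda\le P\le1$. The concave function $3P^{1/3}-1-2P$ is nonnegative at both ends of $[3/4,1]$, and hence throughout. Thus

$$W\ge F-4Pu\ge1-2(1+2P)u\ge1-6P^{1/3}u=1-6\Omega^{2/3}.\qquad∎$$

Apart from the statements about $Q$ and $\alpha$, Results 1–3 use only that $h$ is a positive superposition of exponentials $\mathrm e^{-\beta r}$, $\beta\ge0$, with finite total weight. They hold for every BH of that form.

### B. Dependence on charge and screening

A horizon exists for $Q\le Q_{\rm ext}(\alpha)$, where $Q_{\rm ext}^2=\max_r\,r(2-r)/[4E_5(\alpha r)]$. This function is continuous and increasing, with $Q_{\rm ext}(0)=1$. On the extremal line $F=P=0$ at $u_h$. Because $C>0$ and $\partial F/\partial Q^2>0$ there, the line is smooth for $\alpha>0$.

**Result 4.** *At fixed $W$, the frequency $\Omega(W;Q,\alpha)$ increases strictly with $Q$ and, for $Q>0$, decreases strictly with $\alpha$. Along the extremal line it decreases strictly from $\Omega_+$ at $\alpha=0$ to the limit $\Omega_-$ as $\alpha\to\infty$.*

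*Proof.* Since $dW/d\Omega<0$, the variation of $\Omega$ at fixed $W$ has the same sign as the variation of $W$ at fixed $\Omega$. We compute the latter.

Holding $Pu^3$ fixed moves the orbit by $\delta u=-u\,\delta P/(3P-Cu)$. From $W=F+FCu/P-4Pu$ we have

$$W'=-2(3P-Cu)+\frac{F(C+uC')}{P}+\frac{FC^2u}{P^2}.$$

Adding $W'\delta u$ to the variation at fixed $u$ gives

$$\delta W=c_0\,\delta F-c_1u\,\delta P+c_2u^2\,\delta C,\tag{19}$$

$$c_0=1+\frac{Cu}{P}\ge1,\qquad c_1=2+\frac{F(4C+uC')}{P(3P-Cu)}\ge2,\qquad 0<c_2=\frac{F}{Pu}\le r-1.\tag{20}$$

The last bound is $F/P\le1-u$. The response to $\delta h=\mathrm e^{-\beta r}$ is therefore

$$K(\beta)=u^2\mathrm e^{-y}\left[c_0+c_1\left(1+\frac y2\right)+c_2\left(1+y+\frac{y^2}{2}\right)\right],\qquad y=\beta r.\tag{21}$$

This kernel is positive and strictly decreasing in $\beta$. Since $h=4Q^2\int_1^\infty\mathrm e^{-\alpha tr}t^{-5}dt$, the first two claims follow.

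On the extremal line these two effects compete. Write $h=N\int_\alpha^\infty\beta^{-5}\mathrm e^{-\beta r}d\beta$ with $N=4Q^2\alpha^4$. Along the line, at fixed $r$,

$$\frac{dh}{d\alpha}=\frac{dN}{d\alpha}\int_\alpha^\infty\beta^{-5}\mathrm e^{-\beta r}d\beta-N\alpha^{-5}\mathrm e^{-\alpha r}.$$

This vanishes at $r=r_h$, because $F=F'=0$ there all along the line. Hence $dN/d\alpha>0$ and

$$\left.\frac{dW}{d\alpha}\right|_\Omega=\frac{dN}{d\alpha}\int_\alpha^\infty\beta^{-5}\mathrm e^{-\beta r_h}\left[\hat K(\beta)-\hat K(\alpha)\right]d\beta,\qquad \hat K=K\mathrm e^{\beta r_h}.\tag{22}$$

It suffices to show that $\hat K$ decreases for $\beta\ge\alpha$.

Put $r_h=1+\epsilon$. The conditions $F=P=0$ read

$$h_0(r_h)=1-\epsilon^2,\qquad h_1(r_h)=2r_h\epsilon.\tag{23}$$

The ratio $E_4(x)/E_5(x)$ is the mean of $t$ under the weight $\mathrm e^{-xt}t^{-5}$, so it decreases from its value $4/3$ at $x=0$. Thus $h_1\le\frac43\alpha r_hh_0$ at the horizon, which gives $\epsilon\le2\alpha/3$. For $\beta\ge\alpha$ we have $y\ge4\alpha$, and so $\epsilon\le y/6$.

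Now $d\hat K/dy=-u^2\mathrm e^{-\eta y}\Theta$, where

$$\Theta=\eta c_0+c_1\left[\eta-\frac12+\frac{\eta y}{2}\right]+c_2\left[\frac{\eta y^2}{2}-(1-\eta)(1+y)\right].\tag{24}$$

The first bracket is positive by Eq. (14). If the second is nonnegative, then $\Theta>0$. Otherwise we insert the bounds (20) and use $(r-1)(1-\eta)=\epsilon+\eta$:

$$\Theta\ge2\eta-1-\epsilon(1+y)+\frac{(r-1)\eta y^2}{2}\ge\frac15-\frac y6+\frac{11y^2}{15}>0.$$

This proves strict decrease along the extremal line.

For the limit, $h(r_h)\le1$ and Eq. (14) give, on the orbit,

$$h_0\le h_0+\tfrac12h_1\le C\le\sup_{y\ge4\alpha}\left(1+y+\tfrac12y^2\right)\mathrm e^{-3y/5}.$$

The right side vanishes as $\alpha\to\infty$. Then $W-(1-6u)\to0$ and $P\to1$, so $\Omega\to\Omega_-$. ∎

### C. General static spacetimes

The lower bound does not depend on the Yukawa form. Consider any smooth metric (1) with $f,g>0$ on $r\ge r_0$ and $f'(r_0)>0$. Assume that $f,g\to1$ and $r^2f'/2\to M$ at infinity, so that $M$ is the mass measured by a distant companion. On $r\ge r_0$ we require two consequences of the SEC,

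$$\rho+p_r\ge0,\qquad \rho+p_r+2p_t\ge0,$$

where $p_r$ and $p_t$ are the radial and tangential pressures.

**Result 5.**

*(a) A circular orbit at $r_0\ge3M$ with $0\le W\le2-\sqrt3$ has $M\Omega\ge\Omega_-(W)$. The constant $2-\sqrt3$ cannot be increased.*

*(b) A marginally stable circular orbit at $r_0$ has $r_0\le6M$ and speed at least $1/2$ relative to static observers. It has $M\Omega\ge6^{-3/2}$ if $r_0\ge3M$, or if there is no light ring outside it.*

*(c) A bound orbit with periapsis $r_0$ precesses no more than the Schwarzschild orbit with the same $M$, $p$ and $e$, whenever the latter exists.*

*Proof.* Let $\sigma=\sqrt{f/g}$, and let $M_K=r^2f'/(2\sigma)$ be the Komar mass. The Einstein equations give

$$\frac{d\ln\sigma}{dr}=\frac{4\pi r(\rho+p_r)}{g}\ge0,\qquad \frac{dM_K}{dr}=4\pi r^2\sigma(\rho+p_r+2p_t)\ge0.\tag{25}$$

Thus $r^2f'/2=\sigma M_K$ is positive, nondecreasing and at most $M$. Put $u=M/r$, and let $V^2=rf'/(2f)$ be the squared orbital speed. Integrating from infinity and using Eq. (5), we obtain

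$$g\ge f\ge1-2u,\qquad M^2\Omega^2\le u^3,\qquad J=1-4V^2+\frac{d\ln(\sigma M_K)}{d\ln r}\ge1-4V^2.\tag{26}$$

The identity for $J$ is equivalent to the local formula of Ref. [13].

(a) Put $X=(M\Omega)^{2/3}$, so that $X\le u\le1/3$ on the orbit. Since $J\ge0$,

$$W\ge fJ\ge f-4r^2\Omega^2\ge1-2u-\frac{4X^3}{u^2}.$$

The last expression is concave in $u$, so its minimum on $[X,1/3]$ is at an endpoint:

$$W\ge\min\left\{1-6X,\ \tfrac13-36X^3\right\}.\tag{27}$$

The first entry minus the second equals $\frac23(3X-1)(18X^2+6X-1)$. Both entries equal $2-\sqrt3$ at $X_*=(\sqrt3-1)/6$. If $X<X_*$, both exceed $2-\sqrt3$, contrary to the hypothesis. If $X_*\le X\le1/3$, the minimum is $1-6X$, which proves the bound.

To see that the constant is optimal, take $g=f=1-2u$ for $u\le1/3$, continued by $\frac13-2P_0(u-\frac13)$ with $0<P_0<1$. Orbits just inside the corner have, in the limit, $X^3=P_0/27$ and $W=\frac13-36X^3$. Every $W\in(2-\sqrt3,1/3)$ arises in this way with $X<X_*$, so that $W<1-6X$. This strict violation survives when the corner is moved slightly outward and smoothed convexly. Convexity in $u$ ensures the energy conditions.

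(b) Equation (26) with $J=0$ gives $V^2\ge1/4$. For $u<1/2$ it also gives $V^2\le u/(1-2u)$, so $u\ge1/6$. If $r_0\ge3M$, the frequency bound is part (a). Suppose instead that $r_0<3M$ and no light ring lies outside. Then $V<1$ for $r\ge r_0$, so $f/r^2$ decreases outward. Hence

$$\Omega^2=\frac{V^2f(r_0)}{r_0^2}\ge\frac{f(3M)}{36M^2}\ge\frac1{108M^2}>\frac{1}{216M^2}.$$

(c) Along the orbit, Eq. (26) gives $J\ge(1-6u)/(1-2u)$ and $g\ge1-2u$. By Eq. (16), $gb$ is at least its Schwarzschild value, so $\Delta\phi$ is at most its Schwarzschild value. ∎

The hypotheses of Ref. [12] imply ours, but the converse fails. For example, the ENLMY stress tensor has trace $h_2/(8\pi r^4)$, which is positive for $Q,\alpha>0$.

## VI. Gravitational-wave radiation from periodic orbits

In the waveform model used in Ref. [5], the two polarizations are proportional to the real and imaginary parts of $\mathrm e^{2i\phi}/r$, up to a constant phase. Over one radial period this quantity is multiplied by $\mathrm e^{2i\Delta\phi}$. Its spectrum therefore consists of lines at $|2(1+q)+j|\,\nu_r$, where $j$ is an integer and $\nu_r$ is the radial frequency.

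As $e\to0$, only the line $j=0$ survives, and $W\to(1+q)^{-2}$. Result 3 confines its frequency to $\Omega_-\le\pi M\nu_{\rm GW}\le\Omega_+$ for all $Q$ and $\alpha$. For $M=10^6M_\odot$, the source-frame band is $2.86$–$4.27$ mHz for the family $(1,1,0)$ and $3.39$–$5.17$ mHz for $(2,1,1)$.

## VII. Quasiperiodic oscillations

Let $\nu_U$ and $\nu_L$ be the upper and lower peaks. Both QPO models give $\nu_r=\nu_U-\nu_L$. The orbital frequency is $\nu_\phi=\nu_U$ in the RP model and $\nu_\phi=\nu_U-\nu_L/2$ in the WD model. The data thus fix $W=(\nu_r/\nu_\phi)^2$ and the two masses

$$M_\pm=\frac{\Omega_\pm(W)}{2\pi\nu_\phi}\simeq\Omega_\pm(W)\,\frac{32312.5\ {\rm Hz}}{\nu_\phi}\,M_\odot.\tag{28}$$

**Result 6.** *Let $0<\nu_r<\nu_\phi$ be given.*

*(a) Every pair $(Q/M,\alpha M)$ that admits a horizon reproduces both frequencies for exactly one mass and radius. These masses fill the interval $[M_-,M_+]$.*

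*(b) If $M=M_-$, then $Q=0$. If $M_-<M\le M_+$, the allowed parameters form the graph of a continuous, strictly increasing function $Q(\alpha)$ on a finite interval $[0,\alpha_{\max}]$. This arc starts at an RN BH and ends on the extremal line. It reduces to a point when $M=M_+$.*

*Proof.* (a) By Sec. III C, $W$ fixes $r/M$ and $M\Omega$, and $\nu_\phi$ then fixes $M$. The range follows from Result 3 and continuity along the RN family.

(b) At fixed $\alpha$, Result 4 shows that $M\Omega$ increases strictly with $Q$, from $\Omega_-$ to its extremal value. The observed value is therefore reached at most once. It is reached precisely when it does not exceed the extremal value. That value decreases strictly from $\Omega_+$ towards $\Omega_-$, so this condition reads $\alpha\le\alpha_{\max}$, with equality on the extremal line. Continuity and monotonicity of $Q(\alpha)$ follow from those of $\Omega(W;Q,\alpha)$. ∎

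The least allowed charge is the RN value. Setting $h=Q^2$ in Eq. (8), it is found from

$$W=\frac{u^3(1-u)}{\Omega^2}-u-\frac{4\Omega^2}{u^2},\qquad Q_{\min}^2=\frac1u\left(1-\frac{\Omega^2}{u^3}\right).\tag{29}$$

The right side of the first equation is increasing on the relevant range $\Omega^{2/3}\le u\le1/4$, so the root is unique.

Part (a) shows that the likelihood of one QPO pair, maximized over $M$ and $r$, is constant in $(Q/M,\alpha M)$. Narrow posteriors for these parameters must then come from the priors. This accounts for the close agreement between the priors and posteriors of Ref. [5]. Near the values fitted there, the two metric functions discussed in Sec. II differ only by about $10^{-5}$.

## VIII. Parameter constraints

We use the frequencies and masses compiled in Ref. [5]. All numbers below are direct evaluations of the formulas above, without sampling or orbit integration.

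**Table I.** Data and mass intervals $[M_-,M_+]$ at the central frequencies. Masses are in $M_\odot$.

| Source | $\nu_U$ (Hz) | $\nu_L$ (Hz) | Quoted mass | RP interval | WD interval |
|---|---|---|---|---|---|
| XTE J1550–564 | $276\pm3$ | $184\pm5$ | $9.1\pm0.61$ | 6.7–10.3 | 7.8–11.6 |
| GRO J1655–40 | $451\pm5$ | $298\pm4$ | $5.4\pm0.3$ | 4.1–6.3 | 4.7–7.0 |
| GRS 1915+105 | $168\pm3$ | $113\pm5$ | $12.4^{+2.0}_{-1.8}$ | 11.0–17.1 | 13.0–19.4 |
| M82 X–1 | $5.07\pm0.06$ | $3.32\pm0.06$ | $415\pm63$ | 359–553 | 408–608 |

All eight intervals have $W<2-\sqrt3$. By Result 5(a), their lower ends therefore hold in every spacetime of Sec. V C, provided the emission radius is at least $3M$.

We now adopt the RP model and use the quoted masses. By Result 4, $Q_{\min}$ increases and $\alpha_{\max}$ decreases with each of $W$ and $M\Omega$. Consider the box in which $M$, $\nu_U$ and $\nu_L$ each vary by twice their errors. The weakest constraints occur at its corner with the smallest $M$, the smallest $\nu_U$ and the largest $\nu_L$. For GRS 1915+105 and M82 X–1 the box contains a Schwarzschild solution, so no charge is required.

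For the other two sources, Eq. (29) gives $Q_{\min}$. To bound $\alpha$ and $Q$ from above, it suffices to exhibit an extremal BH with a stable orbit whose $W$ and $M\Omega$ are both below the observed values. Result 4 then places the entire arc at smaller $\alpha$ and $Q$.

By Eq. (23), extremal BHs are parametrized by $x_h=\alpha r_h$ through

$$n=\frac{\mathrm e^{-x_h}}{E_5(x_h)}-4,\qquad \epsilon=\frac{n}{n+2},\qquad \alpha=\frac{x_h}{1+\epsilon},\qquad Q^2=\frac{1-\epsilon^2}{4E_5(x_h)}.$$

At $x=\alpha r$, Eq. (7) gives

$$P=1-2Q^2u\left[\mathrm e^{-x}-2E_5(x)\right],\qquad C=2Q^2\left[6E_5(x)+(x-1)\mathrm e^{-x}\right].$$

Table II lists two suitable orbits. The first serves for the central values and the second for the corners. Table III gives the resulting constraints.

**Table II.** Comparison orbits of extremal BHs.

| $x_h$ | $E_5(x_h)$ | $\alpha M$ | $Q/M$ | $x$ | $E_5(x)$ | $W$ | $M\Omega$ |
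|---|---|---|---|---|---|---|---|
| 0.3 | 0.168934 | 0.258 | 1.201 | 1.42 | 0.04240 | 0.108 | 0.0743 |
| 1 | 0.070454 | 0.725 | 1.743 | 4.5 | 0.00123 | 0.070 | 0.0644 |

**Table III.** Constraints in the RP model, rounded outward. The corner rows hold throughout the error box.

| Source | Data | $W$ | $M\Omega$ | $Q/M$ | $\alpha M$ |
|---|---|---|---|---|---|
| XTE J1550–564 | central | 0.111 | 0.0777 | 0.89–1.21 | $<0.26$ |
| XTE J1550–564 | corner | 0.079 | 0.0658 | 0.53–1.75 | $<0.73$ |
| GRO J1655–40 | central | 0.115 | 0.0754 | 0.87–1.21 | $<0.26$ |
| GRO J1655–40 | corner | 0.094 | 0.0655 | 0.58–1.75 | $<0.73$ |

For these two sources, $Q/M\approx0.1$ is incompatible with the quoted masses for every $\alpha$. The fits of Ref. [5] pair that charge with masses of $6.83M_\odot$ and $4.46M_\odot$, each more than three standard errors below the quoted value.

These bounds assume a nonrotating BH, the RP identification and the quoted errors, so they are not a detection of charge. A Kerr BH of moderate spin also accounts for the frequencies and mass of GRO J1655–40 [16].

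## IX. Conclusion

We have shown that the orbits of every ENLMY BH are bracketed by those of the Schwarzschild and extremal RN BHs. The ISCO is unique, and each zoom–whirl type occurs exactly once at each eccentricity, however strong the screening.

A QPO pair determines the sharp mass interval (28) and leaves $Q/M$ and $\alpha M$ free. A measured mass outside this interval excludes the whole family, and one above its lower end and within it selects a single arc. For XTE J1550–564 and GRO J1655–40, the static RP model requires a charge more than five times the earlier estimate.

The lower bound extends well beyond this model. Under the SEC and the conditions of Result 5, Schwarzschild has the lowest ISCO frequency and the largest periapsis advance at given mass.

Three questions remain open here. We have not treated rotation. The GW band is established only in the limit of small eccentricity. Uniqueness of periodic orbits is proved at fixed eccentricity, and not at fixed angular momentum.
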